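# A short proof of the motivic rigidity of Severi–Brauer varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a central division algebra that remains division over a field extension $E$. De Clercq conjectured that the complete motivic decomposition of each generalized Severi–Brauer variety $\mathrm{SB}_k(D)$, with coefficients in a finite field, remains complete over $E$. He proved this when $k$ is squarefree or four times an odd squarefree number. We give a shorter proof, which uses only part of the background of the original and works for every $k$. The point is that cycles need only be descended up to numerical equivalence.

## 1. Introduction

Let $\Lambda$ be a finite field of characteristic $p$. All motives are Chow motives with coefficients in $\Lambda$. For a central simple algebra $A$ over an arbitrary field $F$ and $1\le k\le\deg A$, let $\mathrm{SB}_k(A)$ be the variety of right ideals of reduced dimension $k$ in $A$. Write $v_p$ for the $p$-adic valuation.

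**Theorem.** *Let $E/F$ be a field extension such that $v_p(\operatorname{ind}A_E)=v_p(\operatorname{ind}A)$. Then, for every $k$, every indecomposable direct summand of $M(\mathrm{SB}_k(A))$ remains indecomposable over $E$.*

Thus a complete decomposition of $M(\mathrm{SB}_k(A))$, that is, a decomposition into indecomposable summands, remains complete over $E$. By the Krull–Schmidt theorem, every decomposition over $E$ is then isomorphic to one defined over $F$. If $A$ and $A_E$ are division algebras, the hypothesis holds for every $p$, and we obtain Conjecture 1 of [DC1].

### Previous results

For a division algebra that remains division, the following was known.

- The case $k=1$ follows from Karpenko's indecomposability theorem [Ka1, Corollary 2.22]. The case $k=p=2$ follows from [Ka1, Theorem 4.2].
- De Clercq's main theorem [DC1, Theorem 4.9] covers squarefree $k$, and $k=4k'$ with $k'$ odd and squarefree.
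- Zhykhovich gave a second proof for $k=p$ and a $p$-primary algebra, which is the essential case for squarefree $k$. He counts the copies of $M(\mathrm{SB}_1(D))$ in a motive by means of rational cycles [Z, §3]. He restates the general case as a conjecture in [Z, §1].

I know of no other proof of De Clercq's theorem, and of no earlier proof for all $k$.

### What is new

De Clercq's proof starts from two theorems of Karpenko on upper motives, recalled below as (2.3) and (2.4). It then needs three further arguments:

1. a change-of-coefficients theorem, to reduce to $\Lambda=\mathbb F_p$ [DC1, §3];
2. a determination of the rational cycles on $\mathrm{SB}_1(D)\times\mathrm{SB}_{p^m}(D)$, using a Grassmann bundle structure, the basis theorem and the known rational cycles on $\mathrm{SB}_1(D)$ [DC1, 4.5–4.7];
3. for $k=4$, an induction on the degree, using explicit decompositions over function fields and a dimension count [DC1, 4.3 and 4.10].

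Zhykhovich's proof also relies on the computation in step 2.

We start from the same two theorems of Karpenko and replace all three arguments by two short lemmas. There is no computation of Chow groups, no induction and no case distinction. The restriction on $k$ disappears.

The pattern of our argument is to lift a cycle from a generic fibre, transpose, and lift again. It comes from the going-down theorems of Vishik [V1, Theorem 4.15], Karpenko [Ka2, Proposition 4.6] and De Clercq [DC2, Theorem 1]. Their hypotheses ensure that the relevant cycles descend from a function field $E(Y)$ to $F(Y)$. The new observation is that descent *modulo numerical equivalence* suffices, and that in our situation it is automatic.

Lemma 1 uses the splitting of a motive into a Tate part and an anisotropic part. This idea underlies the Tate traces of [DQ] and the isotropic motives of [V2]. It is combined with lifting from generic fibres, for a different purpose, in [DT, §3].

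## 2. Background

We use the conventions of [EKM, §§63–64]. Put $\operatorname{Ch}=\operatorname{CH}\otimes\Lambda$. For smooth projective geometrically integral varieties $X$ and $Y$,
$$\operatorname{Hom}\bigl(M(Y)(i),M(X)(j)\bigr)=\operatorname{Ch}_{\dim Y+i-j}(Y\times X).$$
We write composition as juxtaposition and denote the transpose of a correspondence $\alpha$ by $\alpha^t$.

The *multiplicity* of $\alpha\in\operatorname{End}(M(Y)(i))$ is the element of $\Lambda$ defined by
$$(\mathrm{pr}_1)_*\alpha=\operatorname{mult}(\alpha)\,[Y].$$
Equivalently, $\varepsilon\alpha=\operatorname{mult}(\alpha)\,\varepsilon$, where $\varepsilon\colon M(Y)(i)\to\Lambda(i)$ is induced by the structure morphism. Multiplicity is a homomorphism of $\Lambda$-algebras and is unchanged by field extension.

We use the following four published facts. They hold over every base field.

**(2.1) Index formulas** (classical; see [Ka1, §2.4]). *For $Y=\mathrm{SB}_k(A)$ we have $\operatorname{ind}A_{F(Y)}=\gcd(k,\operatorname{ind}A)$. The degree of every closed point of $Y$ is divisible by $\operatorname{ind}A/\gcd(k,\operatorname{ind}A)$.*

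**(2.2) Upper motives** [Ka1, 2.2, 2.6 and 2.12–2.14]. *Let $Y=\mathrm{SB}_k(A)$.*

- *(a) The Krull–Schmidt theorem holds for $M(Y)$, and every endomorphism of $M(Y)$ has a power that is a projector.*
- *(b) In a complete decomposition of $M(Y)$, exactly one summand is given by a projector of multiplicity $1$. It is the upper motive $U(Y)$. Over an algebraically closed field extension, each of $M(Y)$ and $U(Y)$ becomes the sum of one copy of $\Lambda(0)$ and of Tate motives $\Lambda(s)$ with $s>0$.*
- *(c) If a composite $M(Y)(i)\to N\to M(Y)(i)$ has multiplicity $1$, then $U(Y)(i)$ is isomorphic to a direct summand of $N$.*

**(2.3) The indecomposable summands** [Ka1, Theorem 3.8]. *Let $D$, of degree $p^n$, be the division algebra representing the $p$-primary component of the Brauer class of $A$. Every indecomposable summand of $M(\mathrm{SB}_k(A))$ is isomorphic to a Tate twist of $U(\mathrm{SB}_{p^l}(D))$ for some $0\le l\le n$.*

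In [Ka1], facts (2.2) and (2.3) are proved for every finite connected coefficient ring, so they apply directly to $\Lambda$.

**(2.4) Symmetry of multiplicities** [Ka1, Theorem 4.1]. *Let $D$ be a central division algebra of degree $p^n$, and let $Y=\mathrm{SB}_{p^l}(D)$ with $0\le l\le n$. Then $\operatorname{mult}(\alpha)=\operatorname{mult}(\alpha^t)$ for every $\alpha\in\operatorname{End}(M(Y))$.*

Karpenko states this in the form "$U(Y)$ is outer": the projector $\rho$ of $U(Y)$ satisfies $\operatorname{mult}(\rho^t)=1$. We recall from [Ka1, proof of Lemma 2.23] how our form follows. By linearity we may take $\Lambda=\mathbb F_p$. If $\operatorname{mult}(\alpha)\ne\operatorname{mult}(\alpha^t)$, then some power of $\alpha-\operatorname{mult}(\alpha^t)\,\mathrm{id}$ is a projector $\pi$ with $\operatorname{mult}(\pi)=1$ and $\operatorname{mult}(\pi^t)=0$. The summand $(Y,\pi)$ contains an upper motive $(Y,\rho)$ with $\rho=\rho\pi$. Then $\operatorname{mult}(\rho^t)=0$, a contradiction.

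## 3. The proof

The first lemma says that an extension preserving the index creates no new cycles modulo numerical equivalence.

**Lemma 1.** *Let $B$ be a central simple algebra of $p$-power degree over a field $K$, let $X=\mathrm{SB}_k(B)$, and let $L/K$ be a field extension with $\operatorname{ind}B_L=\operatorname{ind}B$. For every $a\colon\Lambda(i)\to M(X_L)$ there is a morphism $a'\colon\Lambda(i)\to M(X)$ such that*
$$b\,a'_L=b\,a\qquad\text{for all } b\colon M(X_L)\to\Lambda(i).$$

*Proof.* Let $C$ be the division algebra Brauer equivalent to $B$, of degree $p^r$, and put $Z_j=\mathrm{SB}_{p^j}(C)$. Note that $Z_r=\operatorname{Spec}K$. So (2.3) gives
$$M(X)=T\oplus P,$$
where $T$ is a sum of Tate motives and $P$ is a sum of twists of motives $U(Z_j)$ with $j<r$.

A composite $\Lambda(i)\to M(Z_j)_L(s)\to\Lambda(i)$ is the degree of an intersection product on $(Z_j)_L$. For $j<r$ it is zero: the algebra $C_L$ is division, so by (2.1) all closed points of $(Z_j)_L$ have degree divisible by $p$. Hence every composite $\Lambda(i)\to P_L\to\Lambda(i)$ is zero.

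Write $a=a_T+a_P$ according to the decomposition above. We have shown that $ba=ba_T$ for all $b$. Morphisms between sums of Tate motives are matrices over $\Lambda$, so $a_T$ is defined over $K$. Choose $a'$ with $a'_L=a_T$. ∎

The second lemma says that, when computing multiplicities, we may replace correspondences over $E$ by correspondences over $F$.

**Lemma 2.** *Let $D$ be a central division $F$-algebra of degree $p^n$ such that $D_E$ is division. Let $X=\mathrm{SB}_k(D)$, let $Y=\mathrm{SB}_{p^l}(D)$ with $0\le l\le n$, and let $i\in\mathbb Z$. Consider morphisms*
$$f\colon M(Y_E)(i)\to M(X_E),\qquad g\colon M(X_E)\to M(Y_E)(i).$$

*(a) For every $f$ there is $f'\colon M(Y)(i)\to M(X)$ such that $\operatorname{mult}(g f'_E)=\operatorname{mult}(g f)$ for all $g$.*

*(b) For every $g$ there is $g'\colon M(X)\to M(Y)(i)$ such that $\operatorname{mult}(g'_E f)=\operatorname{mult}(g f)$ for all $f$.*

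*Proof.* (a) Put $K=F(Y)\subset L=E(Y)$. By (2.1),
$$\operatorname{ind}D_K=p^l=\operatorname{ind}D_L .$$
The generic point of $Y$ is a $K$-point, and gives a morphism $\eta\colon\Lambda(i)\to M(Y_K)(i)$ with $\varepsilon_K\eta=1$. Therefore
$$\operatorname{mult}(\alpha)=\varepsilon_L\,\alpha_L\,\eta_L\qquad\text{for all }\alpha\in\operatorname{End}(M(Y_E)(i)).$$

Apply Lemma 1 to $B=D_K$ and $a=f_L\eta_L$. We obtain a class $a'\in\operatorname{Ch}_i(X_K)$. The variety $X_K$ is the generic fibre of $Y\times X\to Y$. Taking the closure of a cycle representing $a'$, we get a class $f'\in\operatorname{Ch}_{\dim Y+i}(Y\times X)$ whose restriction to this fibre is $a'$. In other words, $f'_K\eta=a'$. For every $g$ we then have
$$\operatorname{mult}(g f'_E)=(\varepsilon_Lg_L)\,a'_L=(\varepsilon_Lg_L)\,a=\operatorname{mult}(gf).$$

(b) Put $j=\dim X-\dim Y-i$. The transposes of $g$ and $f$ are morphisms
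$$g^t\colon M(Y_E)(j)\to M(X_E),\qquad f^t\colon M(X_E)\to M(Y_E)(j).$$
Apply (a), with $j$ in place of $i$, to $g^t$. Call the resulting morphism $h\colon M(Y)(j)\to M(X)$, and put $g'=h^t$. Since $D_E$ is division, (2.4) applies to $Y_E$. Hence, for every $f$,
$$\operatorname{mult}(g'_Ef)=\operatorname{mult}(f^th_E)=\operatorname{mult}(f^tg^t)=\operatorname{mult}(gf).\qquad∎$$

**Proof of the Theorem.** Let $D$ be the division algebra representing the $p$-primary component of the Brauer class of $A$. The hypothesis says that $D_E$ is division. By (2.3), it suffices to show that $U(X)_E$ is indecomposable for each $X=\mathrm{SB}_{p^m}(D)$. Write $U(X)=(X,\pi)$.

Let $V$ be any indecomposable summand of $U(X)_E$. By (2.3) over $E$,
$$V\simeq U(Y_E)(i)$$
for some $Y=\mathrm{SB}_{p^l}(D)$ and some integer $i$. The projections onto $V$ and the inclusions of $V$ give morphisms
$$f\colon M(Y_E)(i)\to M(X_E),\qquad g\colon M(X_E)\to M(Y_E)(i)$$
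such that $g\pi_Ef$ is the projector defining $U(Y_E)(i)$. Choose $f'$ and $g'$ as in Lemma 2. Using first (a) and then (b), we find
$$1=\operatorname{mult}(g\,\pi_E\,f)=\operatorname{mult}(g\,\pi_E\,f'_E)=\operatorname{mult}(g'_E\,\pi_E\,f'_E)=\operatorname{mult}(g'\pi f').$$

The endomorphism $g'\pi f'$ is defined over $F$ and factors through $U(X)$. By (2.2c), $U(Y)(i)$ is a summand of $U(X)$. Since $U(X)$ is indecomposable, $U(X)\simeq U(Y)(i)$. Comparing the lowest Tate twists over an algebraic closure gives $i=0$, by (2.2b).

Thus *every* indecomposable summand of $U(X)_E$ contains $\Lambda(0)$ over an algebraic closure of $E$. But over that field $U(X)$ contains $\Lambda(0)$ exactly once. So a complete decomposition of $U(X)_E$ has exactly one summand. ∎

**Remark.** Karpenko proves (2.3) for all finite products of varieties of flags of right ideals in $A$. The Theorem therefore holds for these varieties too, with the same proof.

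## References

Statement numbers in [DC1] and [Ka1] refer to the arXiv versions.

[DC1] C. De Clercq, *Motivic rigidity of Severi–Brauer varieties*, J. Algebra 373 (2013); arXiv:1105.4981.

[DC2] C. De Clercq, *A going down theorem for Grothendieck Chow motives*, arXiv:1001.0645.

[DQ] C. De Clercq and A. Quéguiner-Mathieu, *Higher Tate traces of Chow motives*, arXiv:2302.12311.

[DT] C. De Clercq and F. Tanania, *Isotropic localizations of mixed initial motives*, arXiv:2609.37862.

[EKM] R. Elman, N. Karpenko and A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, AMS Colloquium Publications 56, 2008.

[Ka1] N. Karpenko, *Upper motives of algebraic groups and incompressibility of Severi–Brauer varieties*, J. Reine Angew. Math. 677 (2013), 179–198; arXiv:0904.2844.

[Ka2] N. Karpenko, *Hyperbolicity of orthogonal involutions*, Doc. Math., Extra Volume for A. Suslin (2010); arXiv:0904.2850.

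[V1] A. Vishik, *Motives of quadrics with applications to the theory of quadratic forms*, in Lecture Notes in Math. 1835, Springer, 2004, 25–101.

[V2] A. Vishik, *Isotropic motives*, J. Inst. Math. Jussieu 21 (2022).

[Z] M. Zhykhovich, *Decompositions of motives of generalized Severi–Brauer varieties*, Doc. Math. 17 (2012), 151–165; arXiv:1110.1023.
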